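\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Bscr{\mathscr{B}}
\newcommand\Escr{\mathscr{E}}
\newcommand\Rscr{\mathscr{R}}
\newcommand\Uscr{\mathscr{U}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\MA{\mathbf{MA}}
\newcommand\lex{\mathrm{lex}}
\newcommand\Ht{\mathrm{ht}}
\newcommand\res{\mathbin{\upharpoonright}}
\renewcommand\emptyset{\varnothing}

\title{Martin's Axiom, the club filter, and coherent Aronszajn trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E35, 03E50}
\keywords{Aronszajn tree, club-isomorphic, coherent tree, Countryman line, Martin's Axiom}

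\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moore and Todorcevic that $\MA_{\aleph_1}$ is consistent with the existence of $2^{\aleph_1}$ coherent Aronszajn trees no two of which have club-isomorphic subtrees, together with its companion statements about trees and Countryman lines. All of these hold in the usual model of Martin's Axiom with $2^{\aleph_0}=\aleph_3$, where the trees come from one poset of finite conditions.
\end{abstract}

\maketitle

\section{Introduction}

Under the Proper Forcing Axiom there is only one pruned Aronszajn tree (A-tree) up to isomorphism on a club of levels. This is a theorem of Abraham and Shelah \cite{AS}, who also showed that $\MA_{\aleph_1}$ is too weak to prove it. Recently Moore and Todorcevic \cite[Theorem 4.3]{MT} showed that $\MA_{\aleph_1}$ is too weak even for coherent trees. They produced a model of $\MA_{\aleph_1}$ in which all of the following hold:
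\begin{enumerate}[(a)]
\item \label{trees} There are $2^{\aleph_1}$ coherent A-trees, no two of which have club-isomorphic subtrees.
\item \label{lines} There are $2^{\aleph_1}$ Countryman lines, no two of which have uncountable suborders that are isomorphic or reverse isomorphic.
\item \label{noncoh} Some A-tree is not club-isomorphic to any coherent A-tree.
\item \label{surj} Some pruned A-tree can be mapped by a strictly increasing level preserving map onto a pruned A-tree to which it is not club-isomorphic.
\item \label{equiv} There are pruned A-trees $S$ and $T$, with $S$ coherent, such that $S\leq T$ and $T\leq S$ but $S$ and $T$ are not club-isomorphic.
\end{enumerate}

Their proof rests on a theorem of Benhamou, Moore, and Serafin \cite{BMS}, who force over a coherent Souslin tree $T$ to make Todorcevic's filter $\Uscr(T)$ extend a prescribed filter. This construction is iterated along a family of $2^{\aleph_1}$ almost disjoint stationary sets, and then $\MA_{\aleph_1}$ is forced. The trees are analyzed using two results of \cite{lip}: under $\MA_{\aleph_1}$, $\Uscr(T)$ is an ultrafilter, and a coherent A-tree club-embeds into each of its subtrees. Independently, Polymeris \cite{Pol} obtained (\ref{trees}) and (\ref{lines}) by building the trees from $\diamondsuit$ and adapting the preservation method of \cite{AS} to carry them through an iteration.

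The purpose of this note is to show that no special model has to be built. We will prove: \emph{if $\MA_\kappa$ holds and the club filter on $\omega_1$ is generated by $\kappa$ sets, then (\ref{trees})--(\ref{equiv}) are true.} The Solovay--Tennenbaum model with $2^{\aleph_0}=\aleph_3$, formed over a model of GCH, satisfies this hypothesis with $\kappa=\aleph_2$.

The main point is to add a coherent tree \emph{simultaneously} with partitions of it into countably many antichains, each of which splits only at prescribed levels. This is done in Section \ref{poset:sec}. Two conditions are amalgamated by inserting a single ordinal, so the chain condition is a plain $\Delta$-system argument. In Section \ref{indep:sec} the partitions allow the pigeonhole principle to replace the structure theory of coherent trees. We use no Souslin tree, $\diamondsuit$, ultrafilter, or preservation argument, and we quote only the textbook facts listed in Section \ref{prelim:sec}.

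\begin{rem}
The idea of distinguishing trees by confining their splitting to clubs and to disjoint stationary sets is taken from \cite{MT}, as is the use of sums and products for (\ref{noncoh})--(\ref{equiv}). Theorem \ref{tree} is a variant of the result of \cite{BMS}, with a different proof. Its poset combines the usual way of ordering finite approximations to a coherent sequence (compare \cite{lip}) with finite colorings in the style of \cite{BMR}. Condition (\ref{faithful}) below corresponds to the absence of ``conflict on a club'' in \cite{Pol}. The passage from isomorphisms of lines to club-isomorphisms of trees is well known (see \cite[\S 2]{MT} for its history); we prove the form of it that we need.
\end{rem}

\section{Preliminaries}\label{prelim:sec}

Our terminology agrees with \cite{MT}. An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels $T_\alpha$, and it is an \emph{A-tree} if all its chains are countable. It is \emph{pruned} if each node has extensions on all higher levels, and \emph{special} if it is a countable union of antichains. A \emph{subtree} is an uncountable downward closed subset. A subtree of $\omega^{<\omega_1}$ is \emph{coherent} if any two nodes on the same level differ in only finitely many places.

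We write $t\res\delta$ for the predecessor of $t$ on level $\delta$, and $T\res E$ for $\bigcup_{\delta\in E}T_\delta$. Trees $S$ and $T$ are \emph{club-isomorphic} if there is an isomorphism $f:S\res E\to T\res E$ for some club $E\subseteq\omega_1$. Such an $f$ maps $S_\delta$ onto $T_\delta$ and satisfies $f(s\res\delta)=f(s)\res\delta$ for $\delta\in E$ with $\delta\leq\Ht(s)$. In particular it restricts to an isomorphism on any smaller club. The relation $S\leq T$ means that there is a strictly increasing map from $S$ into $T$. The sum $S\oplus T$ is the disjoint union, and the product $S\otimes T$ is $\bigcup_\alpha S_\alpha\times T_\alpha$ ordered coordinatewise. Sums and products of pruned A-trees are pruned A-trees.

For incomparable $s,t\in 2^{<\omega_1}$, let $\Delta(s,t)$ be the first ordinal at which they differ, and put $s<_\lex t$ if $s$ is $0$ there. Let us say that an $\omega_1$-tree $T\subseteq 2^{<\omega_1}$ is \emph{concentrated on} $B\subseteq\omega_1$ if it is the union of countably many antichains $X$ such that
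\[
\Delta(s,t)\in B\quad\text{for all distinct }s,t\in X.
\]
Such a tree is special, so it is an A-tree and has an uncountable antichain. It is also concentrated on every superset of $B$.

We will need two simple properties of $(X,<_\lex)$ when $X$ is an antichain in an A-tree $T\subseteq 2^{<\omega_1}$. First, the elements of $X$ extending a given node form a convex set. Second, $X$ has a countable cofinal subset. Otherwise $X$ would contain an increasing $\omega_1$-sequence. Its restrictions to each countable level $T_\alpha$ would be eventually constant, and the eventual values would form an uncountable chain.

A \emph{Countryman line} is an uncountable linear order whose square, ordered coordinatewise, is a countable union of chains. The next result is due to Todorcevic \cite[Theorem 4.4.1]{walks}; we include a proof for completeness.

\begin{prop}\label{countryman}
If $L$ is an uncountable antichain in a special coherent tree $T\subseteq 2^{<\omega_1}$, then $(L,<_\lex)$ is a Countryman line.
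\end{prop}

\begin{proof}
Let $c:T\to\omega$ be one-to-one on chains. For $s,t\in L$ let $d(s,t)$ be the finite set of ordinals at which $s$ and $t$ are both defined and differ. Call $\{(c(s\res\xi),s(\xi)):\xi\in d(s,t)\}$ the \emph{type} of $(s,t)$. There are countably many types, so it is enough to show that if $(s,t)$ and $(s',t')$ have the same type, $s\neq s'$, and $t\neq t'$, then $s<_\lex s'$ if and only if $t<_\lex t'$.

Put $\delta=\min(\Delta(s,s'),\Delta(t,t'))$. If $\delta\in d(s,t)$, then some $\xi\in d(s',t')$ has $s'(\xi)=s(\delta)$ and $c(s'\res\xi)=c(s\res\delta)=c(s'\res\delta)$. Then $\xi=\delta$, so $s'(\delta)=s(\delta)$ and $t'(\delta)=t(\delta)$, contrary to the choice of $\delta$. Thus $\delta\notin d(s,t)$, and symmetrically $\delta\notin d(s',t')$. Hence $s(\delta)=t(\delta)$ and $s'(\delta)=t'(\delta)$, and both comparisons are decided in the same way at $\delta$.
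\end{proof}

Finally, besides the $\Delta$-system and pressing down lemmas, we use the following standard facts (see \cite{Kunen}). Every stationary subset of $\omega_1$ splits into two disjoint stationary sets. $\MA_{\aleph_1}$ implies $2^{\aleph_1}=2^{\aleph_0}$. Every club subset of $\omega_1$ in a c.c.c.\ extension contains a club of the ground model. If $\lambda=2^{<\lambda}$ is regular and uncountable, then some c.c.c.\ poset forces Martin's Axiom and $2^{\aleph_0}=\lambda$ \cite{ST}.

\section{Adding a coherent tree with prescribed splitting}\label{poset:sec}

\begin{thm}\label{tree}
Assume $\MA_\kappa$, where $\kappa\geq\aleph_1$. Let $\Bscr$ be a nonempty family of at most $\kappa$ subsets of $\omega_1$, any finitely many of which have uncountable intersection. Then there is a pruned coherent A-tree $T\subseteq 2^{<\omega_1}$ which is concentrated on every member of $\Bscr$.
\end{thm}

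\begin{proof}
We will build sets $x_\alpha\subseteq\alpha$ and let $T_\alpha$ consist of the characteristic functions of the finite modifications of $x_\alpha$.

A \emph{sequence on} $D\subseteq\omega_1$ is a family $x=\langle x_\alpha:\alpha\in D\rangle$ with $x_\alpha\subseteq D\cap\alpha$. A \emph{code over} $D$ is a pair $u=(\alpha,a)$ with $\alpha\in D$ and $a$ a finite subset of $D\cap\alpha$. For such $x$ and $u$, let $x(u)\in 2^\alpha$ be the characteristic function of the symmetric difference of $x_\alpha$ and $a$. A sequence $x'$ on $D'\supseteq D$ \emph{extends} $x$ if there is one set $y\subseteq\omega_1\setminus D$ such that
\[
x'_\alpha=x_\alpha\cup(y\cap\alpha)\quad\text{for all }\alpha\in D.
\]
This relation is transitive. For every code $u$ over $D$, passing from $x(u)$ to $x'(u)$ changes the values on $y$ from $0$ to $1$ and changes nothing else. Therefore, for codes $u$ and $v$ over $D$,
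\begin{equation}\label{same}
x'(u)\text{ and }x'(v)\text{ differ at exactly the same ordinals as }x(u)\text{ and }x(v).
\end{equation}
(Functions are compared on their common domain.)

Let $P=P(\Bscr)$ consist of all $p=(D_p,x^p,K_p)$ such that:
\begin{enumerate}[(i)]
\item $D_p\subseteq\omega_1$ is finite and $x^p$ is a sequence on $D_p$;
\item $K_p$ is a finite set of triples $(B,n,u)$ with $B\in\Bscr$, $n\in\omega$, and $u$ a code over $D_p$;
\item \label{promise} if $(B,n,u)$ and $(B,n,v)$ are distinct elements of $K_p$, then $x^p(u)$ and $x^p(v)$ are incomparable and $\Delta(x^p(u),x^p(v))\in B$.
\end{enumerate}
Put $q\leq p$ if $x^q$ extends $x^p$ and $K_q\supseteq K_p$. A triple $(B,n,u)$ is a promise to put the node coded by $u$ into the $n$th antichain for $B$.

\begin{claim}\label{knaster}
$P$ has Knaster's property: every uncountable $A\subseteq P$ has an uncountable subset of pairwise compatible conditions.
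\end{claim}

\begin{proof}
Shrink $A$ so that the sets $D_p$ $(p\in A)$ form a $\Delta$-system with root $R$, and the finite sets $\{B:B\text{ occurs in }K_p\}$ form a $\Delta$-system with root $\Rscr$. Choose $\gamma<\omega_1$ which is above $R$ and belongs to every member of $\Rscr$. After discarding countably many conditions, each $D_p\setminus R$ lies above $\gamma$. There are only countably many isomorphism types, so we may also assume that for all $p,q\in A$ there is an increasing bijection $\sigma:D_q\to D_p$ which carries $x^q$ to $x^p$ and satisfies
\[
(B,n,v)\in K_q\iff(B,n,\sigma v)\in K_p
\]
for all $B\in\Rscr$, $n\in\omega$, and codes $v$ over $D_q$. Note that $\sigma$ is the identity on $R$.

Given distinct $p,q\in A$, let $D_r=D_p\cup D_q\cup\{\gamma\}$, $K_r=K_p\cup K_q$, and
\[
x^r_\alpha=\begin{cases}
x^p_\alpha&\text{if }\alpha\in D_p,\\
x^q_\alpha\cup\{\gamma\}&\text{if }\alpha\in D_q\setminus R,\\
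\emptyset&\text{if }\alpha=\gamma.
\end{cases}
\]
Then $x^r$ extends $x^p$ with $y=\emptyset$, and extends $x^q$ with $y=\{\gamma\}$. It remains to check (\ref{promise}) for $r$. By (\ref{same}), we only need to consider $(B,n,u)\in K_p\setminus K_q$ and $(B,n,v)\in K_q\setminus K_p$.

In this situation $B\in\Rscr$, and so $(B,n,\sigma v)\in K_p$. Neither $u$ nor $v$ is a code over $R$, since its triple would then belong to both $K_p$ and $K_q$. Thus $x^r(u)$ and $x^r(v)$ have height greater than $\gamma$. At $\gamma$ they take the values $0$ and $1$ respectively, so they are incomparable. Below $\gamma$ they coincide with $x^p(u)$ and $x^p(\sigma v)$ respectively. If these two agree below $\gamma$, then $\Delta(x^r(u),x^r(v))=\gamma\in B$. If not, then $u\neq\sigma v$ and
\[
\Delta(x^r(u),x^r(v))=\Delta(x^p(u),x^p(\sigma v))\in B
\]
by (\ref{promise}) for $p$.
\end{proof}

For each $B\in\Bscr$ and each code $u=(\alpha,a)$ over $\omega_1$, the conditions containing a triple of the form $(B,n,u)$ are dense: add $a\cup\{\alpha\}$ to $D_p$, put $x_\beta=\emptyset$ for each new $\beta$, and use an $n$ which does not occur in $K_p$. By $\MA_\kappa$, some filter $G$ meets all these dense sets. For $\alpha<\omega_1$ put
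\[
x_\alpha=\bigcup\{x^p_\alpha:p\in G\text{ and }\alpha\in D_p\}.
\]
Since $G$ is directed, the sequence $x$ on $\omega_1$ extends $x^p$ for every $p\in G$. A witness is the union of witnesses $y$ for the relations $q\leq p$ with $q\in G$.

Let $T=\{x(u):u\text{ is a code over }\omega_1\}$. Given $\alpha<\beta$, take $p\in G$ with $\alpha,\beta\in D_p$. By (\ref{same}), the sets $x_\alpha$ and $x_\beta\cap\alpha$ differ only within the finite set $D_p$. It follows that $T$ is downward closed and is a pruned coherent $\omega_1$-tree. Finally, fix $B\in\Bscr$ and let
\[
X_n=\{x(u):(B,n,u)\in K_p\text{ for some }p\in G\}.
\]
The sets $X_n$ cover $T$ by the choice of $G$. By directedness, (\ref{promise}), and (\ref{same}), distinct $s,t\in X_n$ are incomparable and $\Delta(s,t)\in B$. So $T$ is concentrated on $B$, and in particular is an A-tree.
\end{proof}

\section{The independence results}\label{indep:sec}

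Say that two trees $S,T\subseteq 2^{<\omega_1}$ are \emph{apart} if every club contains disjoint sets $B$ and $C$ such that $S$ is concentrated on $B$ and $T$ is concentrated on $C$. Each of (\ref{trees})--(\ref{equiv}) will be reduced to the following observation.

\begin{prop}\label{apart}
If $S$ and $T$ are apart and $E$ is a club, then there is no injection $\pi$ from an uncountable subset of $S$ into $T$ such that
\begin{equation}\label{faithful}
\Delta(s,s')<\delta\iff\Delta(\pi(s),\pi(s'))<\delta
\end{equation}
whenever $\delta\in E$ and both sides are defined.
\end{prop}

\begin{proof}
Take $B,C\subseteq E$ as in the definition, along with the corresponding antichains. By the pigeonhole principle there are distinct $s$ and $s'$ in one antichain of $S$ whose images lie in one antichain of $T$. Then $\Delta(s,s')\in B$ and $\Delta(\pi(s),\pi(s'))\in C$ are distinct elements of $E$, and (\ref{faithful}) fails when $\delta$ is the larger of them.
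\end{proof}

Note that if $\pi$ preserves height, then (\ref{faithful}) holds provided that
\begin{equation}\label{levels}
s\res\delta=s'\res\delta\iff\pi(s)\res\delta=\pi(s')\res\delta
\end{equation}
for all $\delta\in E$ with $\delta\leq\Ht(s),\Ht(s')$. For the other $\delta\in E$, both sides of (\ref{faithful}) are true.

\begin{thm}\label{main}
Let $\kappa\geq\aleph_1$. Assume $\MA_\kappa$ and that there is a family $\Escr$ of at most $\kappa$ clubs such that every club in $\omega_1$ contains a member of $\Escr$. Then statements (\ref{trees})--(\ref{equiv}) are true.
\end{thm}

\begin{proof}
By repeated splitting, choose stationary sets $\Sigma_\tau\subseteq\omega_1$ for $\tau\in 2^{<\omega}$ so that $\Sigma_{\tau0}$ and $\Sigma_{\tau1}$ are disjoint subsets of $\Sigma_\tau$. For each $b\in 2^\omega$, Theorem \ref{tree} applies to
\[
\Bscr_b=\{E\cap\Sigma_{b\res n}:E\in\Escr\text{ and }n\in\omega\}
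\]
and gives a pruned coherent A-tree $T^b$. If $b\neq b'$, then $\Sigma_{b\res n}$ and $\Sigma_{b'\res n}$ are disjoint for some $n$, and so $T^b$ and $T^{b'}$ are apart. Since $2^{\aleph_0}=2^{\aleph_1}$, we have $2^{\aleph_1}$ pruned coherent A-trees which are pairwise apart. The rest of the proof uses nothing else. Let $U$ and $V$ be any two of these trees.

\smallskip
(\ref{trees}) If $U'\subseteq U$ and $V'\subseteq V$ are subtrees and $E$ is a club, then an isomorphism $\pi:U'\res E\to V'\res E$ preserves height and satisfies (\ref{levels}). By Proposition \ref{apart}, there is no such isomorphism.

\smallskip
(\ref{lines}) Choose an uncountable antichain in each of the trees and order it lexicographically. These are Countryman lines by Proposition \ref{countryman}. Suppose that $X\subseteq U$ and $Y\subseteq V$ are uncountable antichains and $\pi:X\to Y$ is an increasing or decreasing bijection. We will find a club on which (\ref{faithful}) holds, contradicting Proposition \ref{apart}.

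For $u\in U$, let $Z_u$ be a countable cofinal subset of $(\{s\in X:u\subseteq s\},<_\lex)$. As the levels of $U$ are countable, there is a club of limit ordinals $\delta$ such that $\Ht(\pi(z))<\delta$ whenever $\Ht(u)<\delta$ and $z\in Z_u$. Take such a $\delta$, and suppose that $s<_\lex s'$ are in $X$ and $\Delta(s,s')<\delta$. Let $u=s\res(\Delta(s,s')+1)$ and choose $z\in Z_u$ with $s\leq_\lex z$. Since $z$ extends $u$, we have $z<_\lex s'$. Thus $\pi(z)$ lies in the closed interval between $\pi(s)$ and $\pi(s')$, and by convexity it extends their common initial segment. Hence
\[
\Delta(\pi(s),\pi(s'))\leq\Ht(\pi(z))<\delta.
\]
This is one direction of (\ref{faithful}). The same argument for $\pi^{-1}$ gives the other direction on a second club, and we intersect the two clubs.

\smallskip
(\ref{noncoh})--(\ref{equiv}) A single example will serve for all three. Let $W=U\otimes V$.

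\begin{claim}
At least one of $U\oplus W$ and $V\oplus W$ is not club-isomorphic to a coherent A-tree.
\end{claim}

\begin{proof}
Otherwise there is a club $E$ of limit ordinals and there are isomorphisms $f$ and $g$ from $(U\oplus W)\res E$ and $(V\oplus W)\res E$ onto the restrictions to $E$ of two coherent A-trees. For $\alpha\in E$ choose $w_\alpha=(u_\alpha,v_\alpha)\in W_\alpha$. By coherence, $f(u_\alpha)$ and $f(w_\alpha)$ differ in finitely many places, as do $g(v_\alpha)$ and $g(w_\alpha)$. By pressing down, there are a stationary $\Gamma\subseteq E$ and $\zeta<\min\Gamma$ such that for $\alpha\in\Gamma$ all these differences lie below $\zeta$. Since levels are countable, we may assume that the restrictions of the four functions to $\zeta$ do not depend on $\alpha\in\Gamma$.

Now if $\alpha<\beta$ are in $\Gamma$, then $f(u_\alpha)$ and $f(u_\beta)$ differ at the same ordinals as $f(w_\alpha)$ and $f(w_\beta)$. Likewise $g(v_\alpha)$ and $g(v_\beta)$ differ at the same ordinals as $g(w_\alpha)$ and $g(w_\beta)$. Since $f$ and $g$ are isomorphisms, for $\delta\in E$ with $\delta\leq\alpha$ we get
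\[
u_\alpha\res\delta=u_\beta\res\delta\iff w_\alpha\res\delta=w_\beta\res\delta\iff v_\alpha\res\delta=v_\beta\res\delta.
\]
So the map $u_\alpha\mapsto v_\alpha$ $(\alpha\in\Gamma)$ satisfies (\ref{levels}), contradicting Proposition \ref{apart}.
\end{proof}

By symmetry we may assume that the pruned A-tree $U\oplus W$ is not club-isomorphic to a coherent A-tree. This gives (\ref{noncoh}). In particular, $U\oplus W$ is not club-isomorphic to $U$. The map from $U\oplus W$ onto $U$ which is the identity on $U$ and the first projection on $W$ is strictly increasing and level preserving, which gives (\ref{surj}). This map and the inclusion show that $U\oplus W\leq U\leq U\oplus W$, which gives (\ref{equiv}).
\end{proof}

\begin{cor}[Moore--Todorcevic \cite{MT}]
If $\ZFC$ is consistent, then so is $\ZFC+\MA_{\aleph_1}$ together with all of (\ref{trees})--(\ref{equiv}).
\end{cor}

\begin{proof}
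Over a model of GCH, force Martin's Axiom and $2^{\aleph_0}=\aleph_3$ by a c.c.c.\ poset. In the extension $\MA_{\aleph_2}$ holds, and every club contains one of the $\aleph_2$ clubs of the ground model. Apply Theorem \ref{main} with $\kappa=\aleph_2$.
\end{proof}

\begin{rem}
The same poset gives a model with $2^{\aleph_1}=\aleph_2$, as in \cite{Pol}. Start with a model of $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, let $\Escr$ consist of all clubs, and force with the finite support product of the posets $P(\Bscr_b)$ for $b\in 2^\omega$. This product has size $\aleph_2$, and it is c.c.c.\ by Claim \ref{knaster}, since finite support products preserve Knaster's property. Then force Martin's Axiom and $2^{\aleph_0}=\aleph_2$ by a c.c.c.\ poset. Each generic tree $T^b$ remains concentrated on the members of $\Bscr_b$, and every new club contains an old one. So these $\aleph_2$ trees are pairwise apart in the final model, and (\ref{trees})--(\ref{equiv}) follow as before.
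\end{rem}

\end{document}
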